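# Sharp and dimension-dependent limits on measurement incompatibility in Bayesian quantum estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

Albarelli, Branford and Rubio proved that measurement incompatibility can at most double the minimum mean square loss of a Bayesian multiparameter problem, relative to the symmetric posterior mean (SPM) bound. We improve this result in two directions. First, we replace the factor 2 by $2-\mathcal L_{\rm SPM}/\mathcal L_{\rm prior}$, and prove that no better bound exists in terms of the SPM bound and the prior loss. Second, we show that finite dimension alone keeps the factor away from 2. In dimension $D$, its worst-case value over all priors, states, weights and numbers of parameters lies between $2-1/D$ and $2-c/D^2$, with $c>0$ a universal constant. For qubits it is exactly $3/2$. Both upper bounds also hold as matrix inequalities, with a single measurement serving all weight matrices.

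## 1 Introduction

The measurement that best estimates one parameter of a quantum state need not be jointly implementable with the one that best estimates another. In the Bayesian setting, Personick solved the single-parameter problem with quadratic loss [1]. Adding up his optima gives the SPM bound $\mathcal L_{\rm SPM}$ [2], which ignores this conflict. Tighter lower bounds on the minimum mean square loss (MSL) $\mathcal L_{\min}$ have since been found [3,4], and qubit models have been solved exactly [5,6]. In general, no closed form for $\mathcal L_{\min}$ is known.

Upper bounds are more recent. Mishra, Lami and Wilde extended the Barnum–Knill theorem [7] to show that the pretty good measurement (PGM) is optimal up to a factor of two [8]. Albarelli, Branford and Rubio then established
$$
\mathcal L_{\rm SPM}\le\mathcal L_{\min}\le 2\mathcal L_{\rm SPM},\tag{1}
$$
together with a tighter, model-by-model bound $\mathcal L_{\rm PGM^*}$ obtained by processing the PGM outcomes optimally [5]. Equation (1) parallels the relation between the Holevo and Helstrom bounds of local estimation [9]. The same factor has since been applied to shadow tomography [10] and extended to non-quadratic losses [11]. For bounded losses, Ref. [11] also subtracts a term quadratic in the single-parameter optimum, divided by a constant no smaller than the maximum of the loss. To our knowledge, 2 remains the best general constant for quadratic loss.

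This leaves two questions. The bound (1) is uninformative when $2\mathcal L_{\rm SPM}$ exceeds the prior loss, so what is the best bound that takes the prior into account? And can a system of fixed dimension come arbitrarily close to the factor of two?

*Contributions.*—We answer the first question completely, by determining the closure of the set of possible triples $(\mathcal L_{\rm prior},\mathcal L_{\rm SPM},\mathcal L_{\min})$. We answer the second in the negative, with a gap that is polynomial in the dimension and independent of the number of parameters. This requires going beyond the PGM, whose loss can approach $2\mathcal L_{\rm SPM}$ on a qubit even after optimal post-processing. Two-parameter examples show that the gap is at most $1/D$, and we find its exact value for qubits. We do not determine the exact power of $D$.

## 2 Bayesian multiparameter quantum estimation theory

### 2.1 Preliminaries

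A model consists of a prior $p$ on $\mathbb R^d$ with finite second moments, a family of finite-dimensional states $\rho(\theta)$, and a weight matrix $L\succeq0$. We shift the prior mean to zero and discard parameter combinations of zero variance, so that the prior covariance matrix $C$ is invertible. The state moments are
$$
\rho_0=\int p(\mathrm d\theta)\,\rho(\theta),\qquad \bar\rho_i=\int p(\mathrm d\theta)\,\theta_i\,\rho(\theta).
$$
We work on the support of $\rho_0$ and denote its dimension by $D$. Priors need not have a density. Adding weak independent Gaussian noise to $\theta$ produces one without changing $\rho_0$ or $\bar\rho_i$, so this convention does not affect the optimality of any bound below.

A positive operator-valued measure (POVM) followed by an estimator $\tilde\theta$ has MSL matrix $\Sigma=\mathbb E[(\tilde\theta-\theta)(\tilde\theta-\theta)^T]$ and MSL $\operatorname{tr}L\Sigma$. Without measuring, the best MSL is $\mathcal L_{\rm prior}=\operatorname{tr}LC$.

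The posterior mean is the best estimator, and refining a POVM to rank one cannot increase $\Sigma$. It therefore suffices to consider
$$
\Sigma_\chi=C-\int\chi(\mathrm dm)\,\frac{u(m)u(m)^T}{\langle m|\rho_0|m\rangle},\qquad u_i(m)=\langle m|\bar\rho_i|m\rangle,\tag{2}
$$
where $\chi$ is a positive measure on unit vectors with $\int\chi(\mathrm dm)|m\rangle\langle m|=\mathbb I$. Such measures form a weakly compact convex set, so the matrices $\Sigma_\chi$ form a compact convex set. We have $\mathcal L_{\min}=\min_\chi\operatorname{tr}L\Sigma_\chi$.

### 2.2 The incompatibility-free benchmark

The inverse of the map $A\mapsto(\rho_0A+A\rho_0)/2$ is
$$
\mathcal J[A]=2\int_0^\infty \mathrm dt\;e^{-t\rho_0}Ae^{-t\rho_0}.\tag{3}
$$
The SPM operators are $S_i=\mathcal J[\bar\rho_i]$. Setting $H_{ij}=\operatorname{Tr}[\bar\rho_iS_j]$, which is symmetric and positive semidefinite, every strategy satisfies [2]
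$$
\Sigma\succeq\Sigma_{\rm SPM}:=C-H,\qquad \mathcal L_{\rm SPM}:=\operatorname{tr}L\Sigma_{\rm SPM}.
$$
For a single linear combination of the parameters, the bound is attained by measuring the corresponding combination of the $S_i$ [1].

## 3 Measurement incompatibility: improved bounds

### 3.1 Figures of merit

For $\mathcal L_{\rm SPM}>0$ we adopt the quantifier of Ref. [5],
$$
\mathcal I=\frac{\mathcal L_{\min}}{\mathcal L_{\rm SPM}}-1,
$$
in terms of which Eq. (1) reads $0\le\mathcal I\le1$. We also use the ideal and attainable relative gains
$$
g=1-\frac{\mathcal L_{\rm SPM}}{\mathcal L_{\rm prior}},\qquad \gamma=1-\frac{\mathcal L_{\min}}{\mathcal L_{\rm prior}}.
$$
Finally, $\mathcal I_D$ denotes the supremum of $\mathcal I$ over all models of dimension at most $D$, with any number of parameters.

### 3.2 The optimal prior-dependent bound

#### 3.2.1 Symmetric pretty good measurement

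By Eq. (3), $\mathcal J$ preserves positivity, and $\mathcal J[\rho_0]=\mathbb I$. Hence
$$
M(\mathrm dy)=p(\mathrm dy)\,\mathcal J[\rho(y)]\tag{4}
$$
is a POVM with outcomes $y\in\mathbb R^d$. It is the generalised conditional expectation [12] applied to indicator functions, and is akin to the averaged Petz measurements of Refs. [10,13]. We claim no novelty for the measurement itself.

Since $\operatorname{Tr}[\rho_0\mathcal J[A]]=\operatorname{Tr}A$, the outcome $y$ is distributed according to the prior. Moreover, $\mathbb E[\theta_iy_j]=\operatorname{Tr}[\bar\rho_iS_j]=H_{ij}$. A linear estimator $\tilde\theta=Qy$ thus gives
$$
\Sigma=C-QH-HQ^T+QCQ^T.
$$
The choice $Q=\mathbb I$ yields exactly $2\Sigma_{\rm SPM}$, recovering Eq. (1). The best linear choice, $Q=HC^{-1}$, yields
$$
\Sigma=C-HC^{-1}H=2\Sigma_{\rm SPM}-\Sigma_{\rm SPM}C^{-1}\Sigma_{\rm SPM}.\tag{5}
$$
This strategy does not depend on $L$. The Cauchy–Schwarz inequality for the matrices $C^{1/2}L^{1/2}$ and $C^{-1/2}\Sigma_{\rm SPM}L^{1/2}$ gives
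$$
\mathcal L_{\rm SPM}^2\le\mathcal L_{\rm prior}\operatorname{tr}[L\Sigma_{\rm SPM}C^{-1}\Sigma_{\rm SPM}],
$$
and therefore
$$
\boxed{\;\mathcal L_{\min}\le2\mathcal L_{\rm SPM}-\frac{\mathcal L_{\rm SPM}^2}{\mathcal L_{\rm prior}}\;}\tag{6}
$$
Equivalently, $\mathcal I\le g$, or $\gamma\ge g^2$.

Equations (5) and (6) are our first result. The right-hand side of Eq. (6) is strictly below both $2\mathcal L_{\rm SPM}$ and $\mathcal L_{\rm prior}$ whenever $0<g<1$, so it is never trivial.

Rescaling the outcome of the ordinary PGM shows in the same way that $\mathcal L_{\rm PGM^*}$ also obeys Eq. (6). The merit of Eq. (6) is thus not that it undercuts that model-by-model integral. It depends on only two numbers and, as we show next, it is optimal.

#### 3.2.2 Optimality

We use the familiar problem of estimating a Haar-random pure state $\psi$ on $\mathbb C^q$ from $n$ copies [14]. Take $L=\mathbb I$ and parameters $\theta_A=\langle\psi|A|\psi\rangle$, where $A$ runs over a Hilbert–Schmidt orthonormal basis of traceless Hermitian matrices. Then $\mathcal L_{\rm prior}=1-1/q$.

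Let $\Pi_n$ be the projector on the symmetric subspace, so that $\rho_0=\Pi_n/\operatorname{Tr}\Pi_n$. With $F_{j,n+1}$ the swap operators,
$$
\Pi_{n+1}=\frac{\Pi_n\otimes\mathbb I}{n+1}\Big(\mathbb I+\sum_{j=1}^nF_{j,n+1}\Big),\qquad (n+1)\operatorname{Tr}\Pi_{n+1}=(n+q)\operatorname{Tr}\Pi_n.
$$
Inserting these in $\bar\rho_A=\operatorname{Tr}_{n+1}[\Pi_{n+1}A^{(n+1)}]/\operatorname{Tr}\Pi_{n+1}$ gives
$$
\bar\rho_A=\rho_0S_A,\qquad S_A=\frac1{n+q}\sum_{j=1}^nA^{(j)}.
$$
Hence $\operatorname{Tr}[\rho(\theta)S_A]=n\theta_A/(n+q)$, and $g=n/(n+q)$.

If a symmetric unit vector $m$ has one-body marginal $\varrho$, then
$$
\frac{|u(m)|^2}{\langle m|\rho_0|m\rangle^2}=g^2\Big(\operatorname{Tr}\varrho^2-\frac1q\Big)\le g^2\mathcal L_{\rm prior}.
$$
Equation (2) now gives $\gamma\le g^2$, so Eq. (6) holds with equality. Every rational number in $(0,1)$ has the form $n/(n+q)$ with $q\ge2$.

Next, take two models with $L=\mathbb I$ and $\mathcal L_{\rm prior}=1$, padding the parameter vectors with zeros if necessary. Place them on orthogonal subspaces and choose between them at random. The subspace can be read without disturbance, so $g$ and $\gamma$ both average. The possible pairs $(g,\gamma)$ therefore form a convex set. This set also contains $(0,0)$ and $(1,1)$, realised by identical and by orthogonal states. We conclude that
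$$
\overline{\{(g,\gamma)\}}=\{(g,\gamma):\ 0\le g\le1,\ \ g^2\le\gamma\le g\}.\tag{7}
$$
This is our second result. No continuous function of $\mathcal L_{\rm SPM}$ and $\mathcal L_{\rm prior}$ improves on Eq. (6).

### 3.3 Dimension-dependent bounds

#### 3.3.1 A strict gap in every dimension

All the bounds so far approach the factor of two as $g\to1$, and this can happen in fixed dimension. Take equiprobable values $\theta=\pm1$ and $\rho(\theta)=(\mathbb I+v\theta\sigma_z)/2$. Then
$$
\mathcal L_{\rm SPM}=1-v^2,\qquad\mathcal L_{\rm PGM^*}=1-v^4.
$$
Their ratio tends to 2 as $v\to1$, although $\mathcal I=0$. Thus even the tightest analytic upper bound of Ref. [5] cannot give a constant below 2 in any dimension $D\ge2$.

To state what better measurements achieve, let $\lambda_k$ be the eigenvalues of $\rho_0$ and define
$$
D_*=\sup_{t>0}\sum_k\big(e\,t\lambda_k\,e^{-t\lambda_k}\big)^2.\tag{8}
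$$
The function $x\mapsto e\,xe^{-x}$ has maximum 1, so $1\le D_*\le D$. In effect, $D_*$ counts the largest number of eigenvalues of comparable size. In App. B we prove that every model satisfies
$$
\boxed{\;\mathcal L_{\min}\le\Big(2-\frac{c}{D_*^2}\Big)\mathcal L_{\rm SPM}\le\Big(2-\frac{c}{D^2}\Big)\mathcal L_{\rm SPM},\qquad c=10^{-10}.\;}\tag{9}
$$
This is our third and principal result. We have not tried to optimise $c$.

The proof keeps the variable $t$ of Eq. (3) as part of the measurement outcome. Unless the ordinary PGM already suffices, we show that for a substantial share of the values of $t$ one of two modifications lowers the loss. Either the estimates can be contracted along a suitable vector field, or the measurement can be rotated so as to suppress confusion between distant hypotheses.

Equation (9) also has a matrix form: a single strategy achieves
$$
\Sigma\preceq(2-c/D_*^2)\,\Sigma_{\rm SPM}.\tag{10}
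$$
Indeed, the set $\{\Sigma_\chi+P:P\succeq0\}$ is closed and convex. If the right-hand side of Eq. (10) lay outside it, a separating hyperplane would provide a weight matrix $L\succeq0$ violating Eq. (9).

#### 3.3.2 Qubits

For $D=2$ the optimal constant follows from a short argument. Absorb $\sqrt L$ into the parameters, and let $h_1\ge h_2\ge\dots$ be the eigenvalues of $H$. Appendix A shows that $\operatorname{tr}C^{-1}H\le D-1$, a form of the Bayesian Gill–Massar inequality [6,15]. For $D=2$, the Cauchy–Schwarz inequality then gives $(\operatorname{tr}\sqrt H)^2\le\operatorname{tr}C$, whence
$$
\mathcal L_{\rm SPM}=\operatorname{tr}C-\operatorname{tr}H\ge2\sum_{i\ge2}\sqrt{h_1h_i}\ge2\sum_{i\ge2}h_i.
$$
Now estimate the leading eigendirection of $H$ optimally, and report the prior mean in the other directions. This strategy, known to be optimal for qubits [5,6], has loss $\operatorname{tr}C-h_1=\mathcal L_{\rm SPM}+\sum_{i\ge2}h_i$. Therefore
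$$
\mathcal L_{\min}\le\tfrac32\mathcal L_{\rm SPM}\qquad(D=2).\tag{11}
$$

### 3.4 Lower bounds on the worst case

Consider the standard phase model [16], with states $\sum_{k=1}^Dc_ke^{ik\varphi}|k\rangle$, amplitudes $c_k>0$ and a uniform phase $\varphi$. Take the two parameters $\theta=(\cos\varphi,\sin\varphi)$ and $L=\mathbb I$. Then
$$
\mathcal L_{\rm prior}=1,\qquad\rho_0=\operatorname{diag}(c_k^2),\qquad \bar\rho_1+i\bar\rho_2=\sum_{k=1}^{D-1}c_kc_{k+1}|k\rangle\langle k+1|,
$$
and so
$$
\mathcal L_{\rm SPM}=1-\sum_{k=1}^{D-1}\frac{2c_k^2c_{k+1}^2}{c_k^2+c_{k+1}^2}.
$$

To bound $\mathcal L_{\min}$ from below, put $\eta=\sum_kc_kc_{k+1}$. Suppose that there are $\alpha_k,\beta_k\ge0$, for $1\le k\le D-1$, such that
$$
\alpha_k+\beta_k=c_kc_{k+1}/\eta\quad(k<D),\qquad\alpha_k+\beta_{k-1}=c_k^2\quad(k\le D),
$$
with $\beta_0=\alpha_D=0$. The Cauchy–Schwarz inequality gives
$$
|u(m)|^2=\eta^2\Big|\sum_k(\alpha_k+\beta_k)\,\bar m_km_{k+1}\Big|^2\le\eta^2\,\langle m|\rho_0|m\rangle\sum_k\big(\alpha_k|m_{k+1}|^2+\beta_k|m_k|^2\big).
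$$
The last sum integrates against $\chi$ to $\sum_k(\alpha_k+\beta_k)=1$. By Eq. (2), $\mathcal L_{\min}\ge1-\eta^2$.

For equal amplitudes, take $\alpha_k=(D-k)/[D(D-1)]$ and $\beta_k=k/[D(D-1)]$. Here $\eta=g=1-1/D$, so Eq. (6) is saturated and $\mathcal I=1-1/D$. Together with Eqs. (9) and (11), this gives our fourth result:
$$
1-\frac1D\le\mathcal I_D\le1-\frac{c}{D^2},\qquad\mathcal I_2=\frac12.\tag{12}
$$
In particular, no constant smaller than 2 holds in all dimensions, even for two parameters.

The lower bound in Eq. (12) is not exact in general. For $D=3$, take $(c_k^2)=(8,9,8)/25$, $\alpha=(16,9)/50$ and $\beta=(9,16)/50$. Then $\mathcal L_{\rm SPM}=137/425$ and $\mathcal L_{\min}\ge337/625$, so $\mathcal I_3\ge2304/3425>2/3$.

## 4 Applications

### 4.1 Discrete phase imaging

Ref. [5] studies $d$ phases probed by a generalised N00N state of $n$ photons with reference amplitude $d^{1/4}$. It finds
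$$
\mathcal L_{\rm prior}=\frac{\pi^2}{3n^2},\qquad\mathcal L_{\rm prior}-\mathcal L_{\rm SPM}=\frac{4}{n^2(1+\sqrt d)^2},
$$
for which Eq. (1) is trivial. From these two numbers alone, Eq. (6) gives
$$
\mathcal I\le\frac{12}{\pi^2(1+\sqrt d)^2}.
$$
This is below $0.21$ for all $d\ge2$ and decays as $1/d$.

### 4.2 Planar qubit tomography

Let $\rho(\theta)=(\mathbb I+\theta_1\sigma_x+\theta_2\sigma_y)/2$, with independent priors of variances $v_i$ and $L=\mathbb I$. Then $C=\operatorname{diag}(v_i)$ and $H=\operatorname{diag}(v_i^2)$. Equation (5) gives the loss $\sum_i(v_i-v_i^3)$, which equals the value of $\mathcal L_{\rm PGM^*}$ computed in Ref. [5].

That work uses this model to exhibit priors for which $\mathcal I\le1$ is informative. Equation (11) halves that ceiling for every prior.

## 5 Discussion

The two improvements play different roles. Equation (6) is the one to use in practice, since it costs nothing beyond the SPM bound and is optimal. With our value of $c$, the correction in Eq. (9) is numerically negligible. Its significance is that it is uniform. No choice of prior, number of parameters or spectrum of $\rho_0$ brings a $D$-dimensional system arbitrarily close to the factor of two.

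Appendix B can also be read as a statement about variances. For one observable, the convex roof of the variance equals a quarter of the quantum Fisher information, but equality can fail for sums of variances [17]. Our proof shows that, for any number of commuting observables and any state of rank $D$, the convex roof of the summed variances is at most $2-c/D^2$ times a quarter of the summed Fisher informations.

## 6 Conclusions and outlook

We have found the optimal prior-dependent form of the factor-of-two bound, and shown that its worst case in dimension $D$ falls short of 2 by a polynomially small amount.

The main open problem is to close the gap between $1/D$ and $1/D^2$ in Eq. (12), and to obtain a constant of realistic size. The qutrit example shows that the exact answer is not simply $2-1/D$. Both proofs move estimates freely in $\mathbb R^d$, so extending them to the losses of Ref. [11] would need a further idea.

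## Appendix A: Finite models and a trace inequality

Replacing $\theta$ by $\sqrt L\,\theta$, we may assume $L=\mathbb I$. Choose finite partitions of the parameter space such that the conditional expectations of $\theta$ converge to $\theta$ in $L^2(p)$. Replace both $\theta$ and $\rho(\theta)$ by their conditional expectations. This leaves $\rho_0$, and hence $D$ and $D_*$, unchanged, while $C$ and the $\bar\rho_i$ converge. By Eqs. (2) and (3), $\mathcal L_{\min}$ and $H$ converge too. It is therefore enough to prove our inequalities for finite models $\{p_x,\rho_x\}$.

For such a model, the POVM (4) has elements $M_x=\mathcal J[p_x\rho_x]$ with $\operatorname{Tr}\rho_0M_x=p_x$. Consider the map $f\mapsto\sum_xf_xM_x$ from real $L^2(p)$ to the Hermitian operators, equipped with the inner product $\operatorname{Re}\operatorname{Tr}[\rho_0AB]$. Since $M_x^2\preceq(\operatorname{Tr}M_x)M_x$, its squared Hilbert–Schmidt norm is
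$$
\sum_x\frac{\operatorname{Tr}\rho_0M_x^2}{p_x}\le\sum_x\operatorname{Tr}M_x=D.
$$
The constant function 1 and the components of $C^{-1/2}\theta$ are orthonormal. The map sends $1$ to $\mathbb I$ and $\theta_i$ to $S_i$, so the squared norms of their images add up to $1+\operatorname{tr}C^{-1}H$. Hence $\operatorname{tr}C^{-1}H\le D-1$.

## Appendix B: Proof of the dimension-dependent bound

### B.1 Gram matrix formulation

Take a finite model with $L=\mathbb I$, and split each $p_x\rho_x$ into rank-one terms. After relabelling, we have unnormalised vectors $\phi_1,\dots,\phi_N$ carrying parameter values $a_1,\dots,a_N\in\mathbb R^d$, with repetitions allowed.

Let $\Phi$ be the matrix with columns $\phi_x$, and let $X_i=\operatorname{diag}(a_{x,i})$. Then $\rho_0=\Phi\Phi^\dagger$ and $\bar\rho_i=\Phi X_i\Phi^\dagger$. The Gram matrix $\Gamma=\Phi^\dagger\Phi$ has the same nonzero eigenvalues as $\rho_0$.

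For an $N\times N$ matrix $A\succeq0$, define
$$
\mathcal V(A)=\inf\Big\{\sum_{y,x}|B_{yx}|^2\,|b_y-a_x|^2\ :\ B^\dagger B=A,\ b_y\in\mathbb R^d\Big\},
$$
where $B$ may have any finite number of rows. If $B^\dagger B=\Gamma$, then $B=V\Phi$ for an isometry $V$. The POVM $\{V^\dagger|y\rangle\langle y|V\}$ then has joint probabilities $|B_{yx}|^2$. Therefore
$$
\mathcal L_{\min}\le\mathcal V(\Gamma).\tag{B1}
$$

Optimising each $b_y$ shows that $\mathcal V$ is the convex roof of $\sum_i\operatorname{Var}X_i$. Its epigraph is the convex cone generated by $(0,1)$ and the pairs $(|v\rangle\langle v|,\sum_i\operatorname{Var}_vX_i)$ with $\|v\|=1$. These generators form a compact set whose convex hull avoids the origin, so the cone is closed. Hence, for integrable families and any positive measure $\nu$,
$$
\mathcal V(A_t)\le\ell_t\ \text{ for all }t\quad\Longrightarrow\quad\mathcal V\Big(\int A_t\,\mathrm d\nu\Big)\le\int\ell_t\,\mathrm d\nu.\tag{B2}
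$$

We write $s_{xy}=|a_x-a_y|$ and $\nabla A=([X_i,A])_{i=1}^d$. Products and commutators involving such $d$-tuples are taken componentwise. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the Hilbert–Schmidt norm and inner product summed over components, and $\|\cdot\|_\infty$ is the operator norm. For Hermitian $R$, set
$$
\mathcal E(R)=\|\nabla R\|^2=\sum_{x,y}|R_{xy}|^2s_{xy}^2,\qquad\mathcal F(R)=\|[\nabla R,R]\|^2.
$$
Taking $B=R$ and $b_y=a_y$ gives $\mathcal V(R^2)\le\mathcal E(R)$. If $0\preceq R\preceq\mathbb I$, then $\|[R,A]\|\le\|A\|$ for every $A$, and so $\mathcal F(R)\le\mathcal E(R)$.

Let $\{|k\rangle\}$ be a full eigenbasis of $\Gamma$, including its kernel, with eigenvalues $\lambda_k$. Put $\omega_{kl}=\sum_i|\langle k|X_i|l\rangle|^2$. For a real function $f$,
$$
\mathcal E(f(\Gamma))=\sum_{k,l}\omega_{kl}[f(\lambda_k)-f(\lambda_l)]^2,\qquad\mathcal F(f(\Gamma))=\sum_{k,l}\omega_{kl}[f(\lambda_k)-f(\lambda_l)]^4.\tag{B3}
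$$
The singular value decomposition of $\Phi$ gives
$$
\operatorname{tr}C=\tfrac12\sum_{k,l}\omega_{kl}(\lambda_k+\lambda_l),\qquad\operatorname{tr}H=\sum_{k,l}\omega_{kl}\frac{2\lambda_k\lambda_l}{\lambda_k+\lambda_l},
$$
where terms with $\lambda_k=\lambda_l=0$ are omitted. Subtracting,
$$
2\mathcal L_{\rm SPM}=\sum_{k,l}\omega_{kl}\frac{(\lambda_k-\lambda_l)^2}{\lambda_k+\lambda_l}.\tag{B4}
$$

### B.2 A strict improvement for contractions

**Lemma.** *Let $0\preceq R\preceq\mathbb I$ and $n\ge1$ satisfy $\operatorname{Tr}R^2\le n$ and $\mathcal F(R)\ge0.36\,\mathcal E(R)$. Then*
$$
\mathcal V(R^2)\le\Big(1-\frac1{3\cdot10^9\,n^2}\Big)\mathcal E(R).
$$

*Proof.* Abbreviate $\mathcal E=\mathcal E(R)$ and $\mathcal F=\mathcal F(R)$. We may assume $\mathcal E>0$. Define
$$
w_{xy}=|R_{xy}|^2,\qquad\tau_x=\sum_yw_{xy}s_{xy}^2,\qquad r^2=\frac{\mathcal E}{20n},\qquad\kappa_{xy}=\sum_z\frac{\tau_z}{(r+s_{xz})(r+s_{yz})}.
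$$
Thus $\sum_{x,y}w_{xy}\le n$ and $\sum_x\tau_x=\mathcal E$. We sort the pairs $(x,y)$ into three classes, each symmetric under $x\leftrightarrow y$:

- *short*, if $s_{xy}<r$;
- *crowded*, if $s_{xy}\ge r$ and $\kappa_{xy}>1/600$;
- *free*, otherwise.

Short pairs contribute at most $nr^2=\mathcal E/20$ to $\mathcal E=\sum w_{xy}s_{xy}^2$.

**Case 1: crowded pairs contribute at least $\mathcal E/10$.** We move the estimates along a sum of radial vector fields, a device familiar from monotonicity formulas in geometric analysis [18]. Let
$$
\xi_x=\sum_z\frac{\tau_z}{r}\,\frac{a_x-a_z}{r+s_{xz}},\qquad\text{so that}\qquad|\xi_x|\le\frac{\mathcal E}r.
$$
For any $b,b'\in\mathbb R^d$, direct expansion gives
$$
\Big(\frac b{r+|b|}-\frac{b'}{r+|b'|}\Big)\cdot(b-b')=\frac{r|b-b'|^2+(|b|+|b'|)(|b||b'|-b\cdot b')}{(r+|b|)(r+|b'|)}.
$$
The second term of the numerator is nonnegative. Hence $(\xi_x-\xi_y)\cdot(a_x-a_y)\ge\kappa_{xy}s_{xy}^2$ for every pair, and
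$$
\sum_{x,y}w_{xy}(\xi_x-\xi_y)\cdot(a_x-a_y)\ge\frac{\mathcal E}{6000}.
$$
Choose $B=R$ and $b_y=a_y-\varepsilon\xi_y$ with $\varepsilon>0$. Expanding the square and using the symmetry of $w$,
$$
\mathcal V(R^2)\le\mathcal E-\varepsilon\frac{\mathcal E}{6000}+\varepsilon^2n\frac{\mathcal E^2}{r^2}=\mathcal E\Big(1-\frac\varepsilon{6000}+20n^2\varepsilon^2\Big).
$$
The minimum over $\varepsilon$ is $\mathcal E\,[1-1/(2.88\cdot10^9\,n^2)]$, which proves the claim in this case.

**Case 2: crowded pairs contribute less than $\mathcal E/10$.** Let $T_{xy}=R_{xy}$ on free pairs and $T_{xy}=0$ otherwise. Then $T$ is Hermitian, and
$$
\|\nabla(R-T)\|^2\le0.15\,\mathcal E.\tag{B5}
$$

We first bound $\|T\|_\infty$ by a Schur test. Write $x\sim y$ for a free pair. By the Cauchy–Schwarz inequality, $|(Tv)_x|^2\le\tau_x\sum_{y\sim x}|v_y|^2/s_{xy}^2$. Summing over $x$,
$$
\|Tv\|^2\le\sum_y|v_y|^2\sum_{x\sim y}\frac{\tau_x}{s_{xy}^2}.
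$$
Fix a $y$ that has a free partner, and let $x_0$ be its nearest one. For every $x\sim y$ we have $r\le s_{xy}$ and $s_{x_0x}\le s_{x_0y}+s_{xy}\le2s_{xy}$. Hence $(r+s_{x_0x})(r+s_{yx})\le6s_{xy}^2$, and the inner sum is at most $6\kappa_{x_0y}\le1/100$. Thus
$$
\|T\|_\infty\le1/10.\tag{B6}
$$

Now set
$$
Z=\nabla R,\qquad G=[Z,R],\qquad K=[R,T].
$$
The components of $Z$ are anti-Hermitian, those of $G$ are Hermitian, and $\|G\|^2=\mathcal F$. The matrix $K$ is anti-Hermitian. Writing $K=[R-\mathbb I/2,T]$ shows that $\|K\|_\infty\le1/10$.

The Leibniz rule gives
$$
\nabla K=-G+[Z,T]-[R,\nabla(R-T)].
$$
By Eqs. (B5) and (B6) and the hypothesis $\sqrt{\mathcal F}\ge0.6\sqrt{\mathcal E}$,
$$
\|\nabla K+G\|\le(0.2+\sqrt{0.15})\sqrt{\mathcal E}\le0.59\sqrt{\mathcal E}\le\tfrac{59}{60}\sqrt{\mathcal F}.
$$
It follows that
$$
\langle\nabla K,G\rangle\le-\mathcal F/60,\qquad\|\nabla K\|\le2\sqrt{\mathcal F}.\tag{B7}
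$$

We rotate the measurement by choosing $B=e^{\varepsilon K}R$ and $b_y=a_y$, with $\varepsilon>0$. Define the Hermitian tuple
$$
Y=e^{-\varepsilon K}Xe^{\varepsilon K}-X=\int_0^\varepsilon \mathrm ds\;e^{-sK}(\nabla K)e^{sK}.
$$
It satisfies $\|Y\|\le\varepsilon\|\nabla K\|$ and $\|Y-\varepsilon\nabla K\|\le\varepsilon^2\|K\|_\infty\|\nabla K\|$. The loss of this choice is
$$
\|XB-BX\|^2=\|YR+Z\|^2=\mathcal E+\langle Y,G\rangle+\|YR\|^2.
$$
Using Eq. (B7) and $\|YR\|\le\|Y\|$,
$$
\mathcal V(R^2)\le\mathcal E-\frac\varepsilon{60}\mathcal F+\frac{\varepsilon^2}5\mathcal F+4\varepsilon^2\mathcal F\le\mathcal E-\Big(\frac\varepsilon{60}-5\varepsilon^2\Big)\mathcal F.
$$
At $\varepsilon=1/600$ the reduction is $\mathcal F/72000\ge5\cdot10^{-6}\,\mathcal E$, which is more than required. ∎

### B.3 Decomposition of the Gram matrix

Let
$$
f_t(\lambda)=e\,t\lambda\,e^{-t\lambda},\qquad R_t=f_t(\Gamma),\qquad \mathrm d\nu=\frac{2\,\mathrm dt}{e^2t^2}\quad(t>0).
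$$
Then $0\preceq R_t\preceq\mathbb I$, and $\operatorname{Tr}R_t^2\le D_*$ by Eq. (8). Since $\int f_t(\lambda)f_t(\mu)\,\mathrm d\nu=2\lambda\mu/(\lambda+\mu)$, Eqs. (B3) and (B4) give
$$
\int R_t^2\,\mathrm d\nu=\Gamma,\qquad\int\mathcal E(R_t)\,\mathrm d\nu=2\mathcal L_{\rm SPM}.\tag{B8}
$$

To apply the lemma we need a lower bound on $\int\mathcal F(R_t)\,\mathrm d\nu$. Fix $\lambda>0$ and $0\le\mu\le\lambda$, and put
$$
z=\sqrt{\mu/\lambda},\qquad W=\frac{(\lambda-\mu)^2}{\lambda+\mu}\le\lambda,\qquad\delta=\frac{2z}{(1+z)^2}.
$$
Then $(\sqrt\lambda-\sqrt\mu)^2=(1-\delta)W$. We use the convexity bound $(x-y)^4\ge x^4-4x^3y$ together with
$$
\int f_t(\lambda)^3f_t(\mu)\,\mathrm d\nu=\frac{4e^2\lambda^3\mu}{(3\lambda+\mu)^3}.
$$
This integral equals $e^2\lambda/16$ at $\mu=\lambda$, and is always at most $4e^2\mu/27$. Hence
$$
\int[f_t(\lambda)-f_t(\mu)]^4\,\mathrm d\nu\ge\frac{e^2}{16}\,\lambda\Big(1-\frac{256}{27}z^2\Big).
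$$

For $z\le1/3$ we have $z(1+z)^2\le16/27<81/128$, which implies $\frac{256}{27}z^2\le3\delta$. Also, $1-3\delta>0$ forces $z<1/3$, because $\delta$ increases on $[0,1]$ and equals $3/8$ at $z=1/3$. So the inequality
$$
\int[f_t(\lambda)-f_t(\mu)]^4\,\mathrm d\nu\ge\frac{e^2}{16}(1-3\delta)W=\frac{e^2}{16}\Big[3(\sqrt\lambda-\sqrt\mu)^2-2W\Big]
$$
holds when $1-3\delta>0$, and it is trivial otherwise. Summing with weights $\omega_{kl}$ gives
$$
\int\mathcal F(R_t)\,\mathrm d\nu\ge\frac{e^2}{16}\Big[3\,\mathcal E(\sqrt\Gamma)-4\mathcal L_{\rm SPM}\Big].\tag{B9}
$$

### B.4 Conclusion of the proof

If $\mathcal E(\sqrt\Gamma)\le1.998\,\mathcal L_{\rm SPM}$, then Eq. (9) follows at once from $\mathcal L_{\min}\le\mathcal V(\Gamma)\le\mathcal E(\sqrt\Gamma)$ and $D_*\ge1$.

Otherwise, Eq. (B9) gives
$$
\int\mathcal F(R_t)\,\mathrm d\nu\ge\frac{e^2}{16}\cdot1.994\,\mathcal L_{\rm SPM}\ge0.92\,\mathcal L_{\rm SPM}.
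$$
Let $\mathcal T$ be the set of $t$ for which $\mathcal F(R_t)\ge0.36\,\mathcal E(R_t)$, and let $\mathcal E_{\mathcal T}=\int_{\mathcal T}\mathcal E(R_t)\,\mathrm d\nu$. Since $\mathcal F(R_t)\le\mathcal E(R_t)$ for every $t$, Eq. (B8) implies
$$
0.92\,\mathcal L_{\rm SPM}\le\mathcal E_{\mathcal T}+0.36\,(2\mathcal L_{\rm SPM}-\mathcal E_{\mathcal T}),
$$
that is, $\mathcal E_{\mathcal T}\ge\frac5{16}\mathcal L_{\rm SPM}$.

Apply the lemma with $n=D_*$ for $t\in\mathcal T$, and use $\mathcal V(R_t^2)\le\mathcal E(R_t)$ for all other $t$. Equations (B1), (B2) and (B8) then give
$$
\mathcal L_{\min}\le2\mathcal L_{\rm SPM}-\frac{\mathcal E_{\mathcal T}}{3\cdot10^9\,D_*^2}\le\Big(2-\frac{10^{-10}}{D_*^2}\Big)\mathcal L_{\rm SPM}.
$$
This proves Eq. (9) for finite models, and App. A extends it to all models. ∎
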